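\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{proof}{\noindent\textbf{Proof:} }{\hfill$\Box$\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\def\1{\mathbf{1}}

\begin{document}
\title{A fully polynomial method for impulse control of\\ Piecewise Deterministic Markov Processes}
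\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a simulation method for the discounted impulse control of piecewise deterministic Markov processes. It computes the value function with $N$ jumps or interventions to accuracy $\eps$ at a cost polynomial in both $N$ and $1/\eps$, with a universal exponent. The bound does not involve the dimension and requires no regularity in the initial state. It extends to the infinite horizon when the discounted number of jumps has bounded mean. By comparison, the error bound of de Saporta and Dufour requires grids with about $\eps^{-2(d+1)}$ points in dimension $d$, and its constants grow exponentially in $N$. The main step is a fully polynomial algorithm for general discrete-time optimal stopping with a simulator. For fixed $N$, a second scheme achieves the optimal cost $\eps^{-2}$ up to logarithmic factors.

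\medskip
\noindent\textbf{Keywords}: Impulse control, Piecewise deterministic Markov processes, Optimal stopping, Multilevel Monte Carlo, Complexity.

\medskip
\noindent\textbf{MSC classification}: 93E20, 60J25, 60G40, 65C05, 65Y20.
\end{abstract}

\section{Introduction}
We show in this paper that the value function of an impulse control problem for a piecewise deterministic Markov process (PDMP) can be approximated in time polynomial in the horizon and in the inverse of the accuracy. The method uses no grid on the state space. It rests on a random thinning of the dates at which one may intervene.

\bigskip

A PDMP, in the sense of M. Davis \cite{davis}, follows a deterministic flow between jumps, which occur at a state-dependent rate or on reaching a boundary. In the impulse control problem, the controller may at any time pay to move the process to a point of a control set $\UU$, and seeks to minimize the expected discounted cost. O. Costa and M. Davis \cite{CD} obtained the value function $\cV$ as the limit of the iterates $\cV_N^g=\cL^Ng$ of a single-jump-or-intervention operator $\cL$, and proposed a convergent discretization.

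\bigskip

A rate of convergence was obtained by B. de Saporta and F. Dufour \cite[Theorems 5.11 and 5.23]{dSD}, following the work \cite{dSDG} on optimal stopping. They approximate $\cV_N^g(x_0)$ by quantizing the post-jump locations and inter-jump times. Their bound contains the square root of the quantization error. In dimension $d$ and in the nondegenerate case, it therefore needs of the order of $\eps^{-2(d+1)}$ points per grid to guarantee an accuracy $\eps$. It also contains Lipschitz constants that grow exponentially in $N$: in their example, with $500$ points, it goes from about $2\cdot10^3$ for $N=5$ to $7.5\cdot10^{20}$ for $N=15$. The distance from $\cV_N^g$ to $\cV$ is not estimated. Later work treats the construction of strategies \cite{dSDGe} and partial observation \cite{CdS}.

\bigskip

For discrete-time optimal stopping with a simulator, three kinds of dimension-free bounds are known. When the number $T$ of dates is fixed, multilevel methods have cost $\eps^{-2-\delta}$ for any $\delta>0$, with constants that are not polynomial in $T$ \cite{SW,SWB}. When the accuracy is fixed, Y. Chen and D. Goldberg \cite{CG} obtain a cost polynomial in $T$, namely $\exp(O(\eps^{-2}))\,T^{O(1/\eps)}$; see also \cite{AAIKS} for another recursive simulation scheme. When the discount factor is fixed, C. Beck, A. Jentzen, K. Kleinberg and T. Kruse \cite{BJKK} obtain a cost $O(\eps^{-c})$, where $c$ may become arbitrarily large as the discount factor approaches one. None of these three bounds is polynomial in the horizon and the accuracy together. This matters in continuous time, where the number of dates has to grow like $1/\eps$.

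\bigskip

Our results are the following. Errors are measured in root mean square.
\begin{enumerate}
\item Every optimal stopping problem with $T$ dates, rewards in $[0,1]$ and a simulator can be solved to accuracy $\eps$ at cost $(2T/\eps)^{\kappa_0}$, with $\kappa_0$ universal (Theorem~\ref{th stop}). To our knowledge, no such bound was known.
\item The value $\cV_N^g(x_0)$ can be computed at cost $(NuD/\eps)^{\kappa}$, with $\kappa$ universal. Here $u$ is the cardinal of $\UU$, and $D$ is an explicit constant that does not involve $d$. A similar bound holds for $\cV(x_0)$ under a quantitative non-explosion condition (Theorem~\ref{th main}, our main result).
\item For fixed $N$, a cost $O(\eps^{-2}\log^{2N}(2/\eps))$ suffices (Theorem~\ref{th fixed}). This improves on $\eps^{-2(d+1)}$ in every dimension.
\end{enumerate}
For $\cV_N^g$ we use only part of the assumptions of \cite{dSD}. The exponents $\kappa_0$ and $\kappa$ given by the proof are enormous, so the first two results concern complexity and do not yet give a practical algorithm.

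\bigskip

The proof alternates two transformations of a stopping problem. Subtracting an approximation of the value function leaves a problem with a small value function. This idea is familiar from martingale duality \cite{rogers}, from \cite{CG}, from variance-reduced value iteration \cite{sidford} and from multilevel Monte Carlo \cite{giles,heinrich}. The new ingredient is that a problem with a small value function can be replaced by one with a much shorter horizon (Proposition~\ref{prop thin}). As a result, each correction to the value function calls the previous correction only a bounded number of times, however long the original horizon is. The passage from stopping to impulse control borrows the path-adapted time grids and the backward computation on $\UU$ from \cite{dSD}. The third result adapts the nested multilevel technique of \cite{SW,SWB} to a continuum of intervention times.

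\bigskip

Section~\ref{sec def} describes the process and the model of computation. Section~\ref{sec stop} treats optimal stopping. Section~\ref{sec impulse} introduces the control problem and bounds $\cV_N^g-\cV$. The approximation theorems are proved in Section~\ref{sec approx}, and their constants are evaluated on an example in Section~\ref{sec ex}. Two standard estimates are proved in the Appendix.

\section{Definitions and assumptions}
\label{sec def}
We write $\|\cdot\|$ for the supremum norm of a function and $\|\cdot\|_2$ for the $L_2$ norm of a random variable. All functions are measurable. The letter $C$ without subscript stands for a universal constant that may change from line to line.

Let $E$ be an open subset of $\mathbb{R}^d$. The PDMP is specified by a continuous flow $\phi$, a jump rate $\lambda\geq0$ and a Markov kernel $Q$ from $\overline E$ to $E$. Set
$$t^*(x)=\inf\{t>0:\phi(x,t)\in\partial E\},\qquad \Lambda(x,t)=\int_0^t\lambda(\phi(x,s))\,ds.$$
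Under $\PP_x$, the process follows $\phi(x,\cdot)$ until a time $S_1\leq t^*(x)$ such that $\PP_x(S_1\geq t)=\e^{-\Lambda(x,t)}$ for $t\leq t^*(x)$. It then jumps to a point $Z_1$ with law $Q(\phi(x,S_1),\cdot)$ and starts afresh. The jump times are $T_0=0$, $T_1=S_1$, $T_2,\ldots$

\begin{assumption}\label{H1}
The functions $\lambda$ and $t^*$ are bounded by constants $C_\lambda$ and $C_{t^*}$.
\end{assumption}

An \emph{elementary operation} is a usual operation on real numbers (including comparison, integer part, exponential and logarithm), a draw of a uniform variable, a draw of $S_1$ under $\PP_x$, a draw from $Q(x,\cdot)$, or an evaluation of $\phi$, $t^*$ or a cost function. The dimension matters only through the price of these operations.

A \emph{procedure} is a randomized algorithm that uses fresh randomness at each call. Its \emph{cost} is the supremum over its inputs of the expected number of elementary operations, and is taken to be at least one. By conditioning, if a procedure makes on average at most $m$ calls to a procedure of cost $\Gamma$, these calls contribute at most $m\Gamma$ to its cost.

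\section{Optimal stopping by simulation}
\label{sec stop}
In this section $\XX$ is any measurable space and $\dagger$ is a cemetery point, at which all functions and all random rewards are zero.

\begin{definition}
A \emph{model} on $\XX$ is a procedure which, given $x\in\XX$, returns a stopping reward $A\in\mathbb{R}$, a running reward $R\in\mathbb{R}$ and a next state $Y\in\XX\cup\{\dagger\}$. We set
$$a(x)=\EE_xA,\qquad r(x)=\EE_xR,\qquad Pw(x)=\EE_xw(Y).$$
Let $(Y_t)_{t\geq0}$ be the chain obtained by successive calls, absorbed at $\dagger$ at time $\zeta$. The model has \emph{horizon} $H\geq1$ if $\EE_x\zeta\leq H$ for all $x$. It has \emph{size} $b$ if $\|A\|_2\leq b$ and $\|R\|_2\leq b$ for all $x$. Its \emph{value} is
$$V(x)=\sup_\tau\EE_x\cR_\tau,\qquad\text{where}\quad \cR_t=\sum_{s<t}r(Y_s)+a(Y_t),$$
and $\tau$ ranges over the stopping times bounded by $\zeta$.
\end{definition}

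We recall the classical facts for a model with finite horizon and size. The value is the unique bounded solution of
\begin{equation}\label{bellman}
V=a\vee(r+PV).
\end{equation}
The process $\sum_{s<t}r(Y_s)+V(Y_t)$ is a supermartingale dominated by a multiple of $1+\zeta$. It is a martingale up to $\tau^*=\inf\{t:V(Y_t)=a(Y_t)\}\leq\zeta$, and $\tau^*$ is optimal. This holds in any filtration for which $(Y_t)$ is Markov with kernel $P$. Finally, two models with the same kernel and horizon $H$ satisfy
\begin{equation}\label{perturb}
\|V-V'\|\leq\|a-a'\|+H\|r-r'\|.
\end{equation}

\begin{theorem}\label{th stop}
There is a universal constant $\kappa_0$ with the following property. Given a model of horizon $H$, size $1$ and cost $\Gamma$ with $\|V\|\leq1$, and given $0<\eps\leq1$, one can construct a procedure $\widehat V$ of cost at most $(2H/\eps)^{\kappa_0}\Gamma$ such that
$$\|\widehat V(x)-V(x)\|_2\leq\eps\qquad\text{for all }x\in\XX.$$
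The procedure uses only $H$, $\eps$ and calls to the model.
\end{theorem}

\begin{remark}
A path-dependent problem with $T$ dates and rewards in $[0,1]$ is a model of horizon $T$, whose state is the past trajectory. A discount factor $\gamma$ amounts to killing with probability $1-\gamma$, which gives the horizon $1/(1-\gamma)$. In that case the exponent does not depend on $\gamma$.
\end{remark}

The proof occupies the next three subsections.

\subsection{Two elementary transformations}
The first transformation subtracts from the value a function known only through unbiased samples.

\begin{lemma}\label{lem shift}
Consider a model of horizon $H$, size $b$, cost $\Gamma$ and value $V$. Let $\xi$ be a procedure of cost $\Gamma_\xi$ with $|\xi(x)|\leq b'$, and set $w(x)=\EE\xi(x)$. There is a model of horizon $H$, size $b+2b'$ and cost at most $C(\Gamma+\Gamma_\xi)$ whose value is $V-w$.
\end{lemma}
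\begin{proof}
Return $(A-\xi(x),\,R+\xi(Y)-\xi(x),\,Y)$. The mean rewards are $a-w$ and $r+Pw-w$, and $V-w$ solves the corresponding equation (\ref{bellman}).
\end{proof}

The second one brings the rewards down to the order of magnitude of the value.

\begin{lemma}\label{lem average}
Consider a model of horizon $H$, size $b$ and cost $\Gamma$ with $\|V\|\leq\rho$, and let $0<\delta\leq\rho$. There is a model of horizon $H$ and cost at most $C\lceil(2Hb/\delta)^2\rceil\Gamma$ such that $\|V'-V\|\leq\delta$, and $|A'|$, $|R'|$, $|V'|$ are bounded by $2\rho$.
\end{lemma}
\begin{proof}
By (\ref{bellman}), $a\leq\rho$ and $r\leq2\rho$. Hence $\bar a=a\vee(-\rho)$ and $\bar r=r\vee(-2\rho)$ are the projections of $a$ on $[-\rho,\rho]$ and of $r$ on $[-2\rho,2\rho]$. Since $-2\rho+PV\leq-\rho\leq V$, we still have $V=\bar a\vee(\bar r+PV)$.

Make $m=\lceil(2Hb/\delta)^2\rceil$ calls at $x$. Return the empirical means of $A$ and $R$, projected on these two intervals, together with the next state of the first call. Projections are $1$-Lipschitz, so the new mean rewards are within $b/\sqrt m$ of $\bar a$ and $\bar r$. We conclude by (\ref{perturb}).
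\end{proof}

\subsection{Reduction of the horizon}
We now come to the key step.

\begin{proposition}\label{prop thin}
Let $n,h\geq2$ be integers. Consider a model of horizon $h^3$ and cost $\Gamma$ such that $|A|$, $|R|$ and $|V|$ are bounded by $\rho$. There is a model on the same space, of horizon $H'=7n^3h^2$, size $2h\rho$ and cost at most $Cn^3h^7\Gamma$, whose value satisfies
$$V-8\rho/n\leq V'\leq V.$$
\end{proposition}

By scaling we assume that $\rho=1$. We cut time into blocks of mean length at most $h$ and give each date a label. Two dates of a block with the same label will be almost equally good for stopping. A date can then be skipped if its label is very likely to occur again in the block.

\medskip
\noindent\textbf{Labels.} Set
$$\beta=1-1/h,\qquad G=\sum_{t\geq0}\beta^tP^t,\qquad\theta=a-Gr.$$
Let $\sigma_0$ be an independent geometric variable on $\{1,2,\ldots\}$ with mean $h$. Then $\|1+\sigma_0\|_2\leq2h$. The stopping reward at $x$, minus the sum of the first $\sigma_0$ running rewards of a trajectory from $x$, has mean $\theta(x)$ and $L_2$ norm at most $2h$. The average $\widehat\theta(x)$ of $4n^2h^4$ independent copies therefore satisfies
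\begin{equation}\label{noise}
\EE|\widehat\theta(x)-\theta(x)|\leq\frac1{nh}.
\end{equation}
Along a trajectory $(Y_t)$, at each date $t<\zeta$, draw $\widehat\theta_t=\widehat\theta(Y_t)$ from fresh simulations. The \emph{label} of $t$ is $\ell_t=\lfloor n\widehat\theta_t\rfloor$. We set $e_t=|\widehat\theta_t-\theta(Y_t)|$.

\medskip
\noindent\textbf{Blocks.} Each date $1\leq t<\zeta$ is independently declared a \emph{cut} with probability $1/h$. The date $0$ and the cuts are the first dates of the \emph{blocks}, which partition $\{0,\ldots,\zeta-1\}$. Let $\sigma$ be the first cut, or $\zeta$ if there is none. It is stochastically smaller than $\sigma_0$.

\medskip
\noindent\textbf{Tests.} Set
$$p(y,\ell)=\PP_y(\ell_s\neq\ell\text{ for all }1\leq s<\sigma),\qquad p_t=p(Y_t,\ell_t).$$
Thus $p_t$ is the conditional probability that $t$ is the last date of its block with label $\ell_t$. At date $t$, simulate $n$ independent labelled trajectories from $Y_t$, each until its own time $\sigma$. The test is \emph{positive} if, on at least one of them, the label $\ell_t$ occurs at no date $1\leq s<\sigma$. This has conditional probability $\bar p_t=1-(1-p_t)^n=p_t\sum_{i<n}(1-p_t)^i$, so that
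\begin{equation}\label{test}
np_t(1-\bar p_t)\leq\bar p_t\leq np_t.
\end{equation}

A date $t<\zeta$ is \emph{selected} if $\widehat\theta_t\geq3$, or if $-1\leq\widehat\theta_t<3$ and the test is positive. A date $t\geq1$ is \emph{retained} if it is selected, is a cut, or equals $\zeta$. We work in the filtration generated by the chain, the variables $\widehat\theta_t$, the cuts and the tests. Given this information up to date $t$, the law of what happens after $t$ depends on $Y_t$ only.

\medskip
We first show that waiting for a selected date with the current label costs little.

\begin{lemma}\label{lem delay}
Let $\tau'=\sigma\wedge\inf\{t\geq0:t\text{ is selected and }\ell_t=\ell_0\}$. Then $\EE_x\cR_{\tau'}\geq a(x)-6/n$ for all $x\in\XX$.
\end{lemma}
\begin{proof}
We have $\EE_x\sum_{t<\sigma}r(Y_t)=Gr(x)$. On $\{\tau'<\sigma\}$, the conditional mean of $\sum_{\tau'\leq t<\sigma}r(Y_t)$ is $Gr(Y_{\tau'})$. Hence
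\begin{equation}\label{loss}
a(x)-\EE_x\cR_{\tau'}=\EE_x\Big[\big(\theta(x)-\theta(Y_{\tau'})\big)\1_{\{\tau'<\sigma\}}+\big(\theta(x)-a(Y_\sigma)\big)\1_{\{\tau'=\sigma\}}\Big].
\end{equation}
On $\{\tau'<\sigma\}$, the labels at $0$ and $\tau'$ agree, so $\theta(x)-\theta(Y_{\tau'})\leq1/n+\sum_{t<\sigma}e_t$. On $\{\tau'=\sigma\}$, the date $0$ is not selected, so $\widehat\theta_0<3$ and
$$\theta(x)-a(Y_\sigma)\leq e_0+\widehat\theta_0+1\leq e_0+4\cdot\1_{\Omega},\qquad\text{where }\Omega=\{-1\leq\widehat\theta_0<3,\ \tau'=\sigma\}.$$
By (\ref{noise}), $\EE_x\sum_{t<\sigma}e_t\leq1/n$. Thus (\ref{loss}) is at most $2/n+4\PP_x(\Omega)$.

To bound $\PP_x(\Omega)$, set $\Omega_t=\{-1\leq\widehat\theta_0<3,\ t<\sigma,\ t\leq\tau',\ \ell_t=\ell_0\}$. This event is determined before the test at date $t$. On it we have $-1\leq\widehat\theta_t<3$, and $\tau'=t$ exactly when that test is positive. If $\Omega$ occurs, let $t$ be the last date of the first block with label $\ell_0$. Then $\Omega_t$ occurs, the test at $t$ is negative, and the label does not occur again in the block. By (\ref{test}),
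$$\PP_x(\Omega)\leq\sum_t\EE_x\big[\1_{\Omega_t}(1-\bar p_t)p_t\big]\leq\frac1n\sum_t\EE_x\big[\1_{\Omega_t}\bar p_t\big]\leq\frac1n\sum_t\PP_x(\tau'=t)\leq\frac1n,$$
which gives the result.
\end{proof}

Define a stopping time $\bar\tau$ as follows. Wait until $\tau^*$. If $\tau^*=\zeta$, stop. Otherwise, apply the rule $\tau'$ from that date on, with $\sigma$ replaced by the first cut strictly after $\tau^*$ (or by $\zeta$). The time $\bar\tau$ is $0$ or a retained date. Since $\tau^*$ depends only on the chain, the label and the test at $\tau^*$ are fresh draws given $Y_{\tau^*}$. Lemma~\ref{lem delay} and the strong Markov property give
\begin{equation}\label{taubar}
\EE_x\cR_{\bar\tau}\geq\EE_x\cR_{\tau^*}-6/n=V(x)-6/n.
\end{equation}

\begin{lemma}\label{lem count}
The expected number of retained dates $t<\bar\tau$ is at most $7n^2h^2$.
\end{lemma}
\begin{proof}
Such a date belongs to one of the following five classes.

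\emph{Cuts.} Their mean number is at most $h^3/h=h^2$.

\emph{Dates with $-1\leq\widehat\theta_t<3$ and a positive test.} There are $4n$ possible labels, and each has at most one last occurrence per block. Therefore
$$\EE_x\sum_{t<\zeta}p_t\1_{\{-1\leq\widehat\theta_t<3\}}\leq4n(1+h^2).$$
By (\ref{test}), the mean number of these dates is at most $4n^2(1+h^2)\leq5n^2h^2$.

\emph{Dates with $e_t\geq1$.} By (\ref{noise}), their mean number is at most $h^3/(nh)\leq h^2$.

\emph{Dates in $(\tau^*,\bar\tau)$.} Their mean number is at most $h$.

\emph{Dates $t\leq\tau^*$ with $\theta(Y_t)\geq2$.} Set $\pi=V-r-PV$. Then $0\leq\pi\leq3$, and $\pi=0$ where $V>a$. From $V-\beta PV=r+\pi+(1-\beta)PV$ we get
$$\theta\leq V-Gr=G\pi+(1-\beta)GPV\leq G\pi+1.$$
Since $\pi(Y_t)=0$ for $t<\tau^*$, we have $G\pi(y)\leq3h\,\EE_y\beta^{\tau^*}$. Consequently $\1_{\{\theta(y)\geq2\}}\leq3h\,\EE_y\beta^{\tau^*}$, and the Markov property yields
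$$\EE_x\sum_{t\leq\tau^*}\1_{\{\theta(Y_t)\geq2\}}\leq3h\,\EE_x\sum_{t\leq\tau^*}\beta^{\tau^*-t}\leq3h^2.$$

The total is at most $5n^2h^2+6h^2\leq7n^2h^2$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop thin}:}
A call to the new model at $x$ returns a fresh stopping reward $A'$ of the old model at $x$. It runs the old chain from $x$ until the first retained date $\sigma'\leq\sigma$, and lets $R'$ be the sum of the $\sigma'$ running rewards. With probability $1-1/H'$ it returns $Y'=Y_{\sigma'}$. With probability $1/H'$ it \emph{forces a stop}: it adds to $R'$ a fresh stopping reward at $Y_{\sigma'}$ and returns $Y'=\dagger$.

This model has horizon $H'$. It has size $2h$, because $|R'|\leq1+\sigma$. A label costs at most $Cn^2h^5\Gamma$, a test uses on average at most $nh$ labels, and $\EE_x\sigma'\leq h$. This gives the bound on the cost.

Add to the filtration the coins that force a stop, and let $\chi$ be the first retained date at which a stop is forced ($\chi=\zeta$ if there is none). The new chain is the old one observed at date $0$ and at the retained dates, and killed at $\chi$. It is Markov in the filtration sampled at these dates. Hence $V'(x)$ is the supremum of $\EE_x\cR_{\tau\wedge\chi}$ over the stopping times $\tau$ equal to $0$ or to a retained date. In particular $V'\leq V$. By the supermartingale property and Lemma~\ref{lem count},
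$$\EE_x[\cR_{\bar\tau}-\cR_{\bar\tau\wedge\chi}]\leq\EE_x\big[(V-a)(Y_\chi)\1_{\{\chi<\bar\tau\}}\big]\leq2\PP_x(\chi<\bar\tau)\leq\frac{14n^2h^2}{H'}=\frac2n.$$
Together with (\ref{taubar}), this gives $V'\geq V-8/n$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th stop}}
We construct procedures $\xi_0,\xi_1,\ldots$, called \emph{corrections}. Write
$$w_j(x)=\EE\xi_j(x),\qquad V_k=V-\sum_{0\leq j<k}w_j,$$
so that $V_k=V$ for $k\leq0$. The functions $w_j$ are deterministic and are never evaluated exactly. We shall ensure that
\begin{equation}\label{induction}
|\xi_j|\leq2^{-j}\quad(j\geq0),\qquad\|V_j\|\leq2^{-j}\quad(j\in\mathbb{Z}).
\end{equation}
The second bound holds for $j\leq0$. Fix $k\geq0$. Suppose that $\xi_0,\ldots,\xi_{k-1}$ have been built and that the second bound holds for $j\leq k$. Set $\eta=2^{-k}$.

\medskip
\noindent\textbf{Parameters.} Let $m_{-1}=0$, $m_0=16$, $m_i=\lfloor9m_{i-1}/8\rfloor$ for $i\geq1$, and $n_i=4^{m_i}$. For $i\geq1$ we have $17/16\leq m_i/m_{i-1}\leq9/8$. Hence
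\begin{equation}\label{param}
n_i^8\leq n_{i-1}^9\quad(i\geq1),\qquad\sum_{0\leq l\leq i}m_l\leq17m_i\quad(i\geq-1).
\end{equation}
Let $I\geq0$ be the smallest index with $m_I\geq k+\log_2H$. Then $m_I\leq16+2k+2\log_2H$. The sets
$$\cJ_i=\{j\geq0:m_{i-1}<k-j\leq m_i\},\qquad0\leq i\leq I,$$
partition $\{0,\ldots,k-1\}$.

\medskip
\noindent\textbf{A chain of models.} We build models $\MM_I,\ldots,\MM_0$ on $\XX$ such that $\MM_i$ has horizon $n_i^{18}$, size $n_i^8\eta$, and a value $U_i$ satisfying
\begin{equation}\label{chain}
\|U_i-V_{k-m_i}\|\leq33\,\eta\sum_{i<l\leq I}2^{-m_l}\leq\eta/4.
\end{equation}
The given model serves as $\MM_I$, since $V_{k-m_I}=V$. Suppose that $\MM_i$ is built, with $i\geq1$, and write $n=n_i$. By (\ref{induction}) and (\ref{chain}), $\|U_i\|\leq2\sqrt n\,\eta$. We apply three transformations in turn.
\begin{enumerate}
\item Lemma~\ref{lem average}, with $\rho=2\sqrt n\,\eta$ and $\delta=\eta/\sqrt n$. The cost is multiplied by at most $Cn^{53}$. The rewards and the value are now bounded by $4\sqrt n\,\eta$.
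\item Proposition~\ref{prop thin}, with $h=n^6$ and $\rho=4\sqrt n\,\eta$. The cost is multiplied by at most $Cn^{45}$, and the value changes by at most $32\eta/\sqrt n$. The horizon becomes $7n^{15}\leq n^{16}\leq n_{i-1}^{18}$, and the size $8n^{13/2}\eta$.
\item Lemma~\ref{lem shift}, with $\xi=\sum_{j\in\cJ_i}\xi_j$, which is bounded by $2\sqrt n\,\eta$. The size becomes at most $12n^{13/2}\eta\leq n^7\eta\leq n_{i-1}^8\eta$.
\end{enumerate}
Call the result $\MM_{i-1}$. Since $V_{k-m_i}-\sum_{j\in\cJ_i}w_j=V_{k-m_{i-1}}$ and $\sqrt n=2^{m_i}$, it satisfies (\ref{chain}).

\medskip
\noindent\textbf{The next correction.} Apply Lemma~\ref{lem shift} to $\MM_0$ with $\xi=\sum_{j\in\cJ_0}\xi_j$. This gives a model $\MM_{-1}$ of horizon $n_0^{18}$ and size $2n_0^8\eta$, whose value is within $\eta/4$ of $V_k$. By Lemma~\ref{lem nested}, this value can be estimated with $L_2$ error $\eta/4$ by a \emph{universal} number of calls to $\MM_{-1}$. Let $\xi_k(x)$ be the projection of the estimate on $[-\eta,\eta]$. As $|V_k|\leq\eta$, we have $\|\xi_k(x)-V_k(x)\|_2\leq\eta/2$. Hence $\|V_{k+1}\|=\|V_k-w_k\|\leq\eta/2$, and the induction is complete.

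\medskip
\noindent\textbf{The cost.} Let $\cC_j$ be the cost of $\xi_j$ and $\Gamma_i$ that of $\MM_i$. For a universal constant $\mu$, we have shown that
$$\Gamma_I=\Gamma,\qquad\Gamma_{i-1}\leq n_i^{\mu}\,\Gamma_i+C\sum_{j\in\cJ_i}\cC_j\quad(0\leq i\leq I),\qquad\cC_k\leq C\,\Gamma_{-1}.$$
We unroll these inequalities using (\ref{param}). For $j\in\cJ_i$, the coefficient of $\cC_j$ in the bound on $\cC_k$ is at most
$$C\prod_{0\leq l<i}n_l^{\mu}\leq C\,4^{17\mu m_{i-1}}\leq C\,4^{17\mu(k-j)}.$$
The coefficient of $\Gamma$ is at most $C\,4^{17\mu m_I}$. So there is a universal $\Theta\geq1$ such that
$$\cC_k\leq\Theta^{k+1}H^{68\mu}\,\Gamma+\sum_{0\leq j<k}\Theta^{k-j}\cC_j\qquad\text{for all }k\geq0.$$
Dividing by $\Theta^k$, an induction gives $\cC_k\leq2^k\Theta^{k+1}H^{68\mu}\,\Gamma$.

Finally, take $k=\lceil\log_2(2/\eps)\rceil$ and let $\widehat V(x)$ be the average of $\lceil16/\eps^2\rceil$ independent copies of $\sum_{j<k}\xi_j(x)$. This sum is bounded by $2$, and its bias is at most $\|V_k\|\leq\eps/2$. The $L_2$ error is thus at most $\eps$, and the cost is at most $(2H/\eps)^{\kappa_0}\Gamma$ for a universal $\kappa_0$.\hfill$\Box$

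\begin{remark}
One also obtains an $\eps$-optimal stopping rule at polynomial cost. At each visited state, estimate $a$ and $r+PV$ with $L_2$ error $\eps/(2H)$ each, and stop if the first estimate is the larger. The loss equals $\EE_x[\sum_{t<\tau}(V-r-PV)(Y_t)+(V-a)(Y_\tau)]$. Each term is at most the sum of the two errors made at that date, so the loss is at most $\eps$.
\end{remark}

\section{Impulse control problem}
\label{sec impulse}
We return to the PDMP. Let $\UU\subset E$ be a set of $u$ points and $\alpha>0$ a discount rate. The controller pays a running cost $f$, and pays $c(x,y)$ to move the process from $x$ to $y\in\UU$.

\begin{assumption}\label{H2}
We have $0\leq f\leq C_f$ on $E$ and $0<c_0\leq c\leq C_c$ on $\overline E\times\UU$. For $x\in E$, $y\in\UU$ and $s,t\in[0,t^*(x)]$,
$$|c(\phi(x,t),y)-c(\phi(x,s),y)|\leq[c]_2|t-s|.$$
\end{assumption}

Assumptions~\ref{H1} and~\ref{H2} hold from now on. For bounded functions $\varphi$ on $\UU$, $v$ on $\overline E$ and $w$ on $E$, and for $0\leq t\leq t^*(x)$, the operators of \cite{CD,dSD} are
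\begin{align*}
M\varphi(x)&=\min_{y\in\UU}\{c(x,y)+\varphi(y)\},\\
J(v,w)(x,t)&=\EE_x\Big[\int_0^{t\wedge S_1}\e^{-\alpha s}f(\phi(x,s))\,ds+\e^{-\alpha S_1}w(Z_1)\1_{\{S_1<t\}}\\
&\qquad\qquad+\e^{-\alpha t}v(\phi(x,t))\1_{\{S_1\geq t\}}\Big],\\
Kw(x)&=\EE_x\Big[\int_0^{S_1}\e^{-\alpha s}f(\phi(x,s))\,ds+\e^{-\alpha S_1}w(Z_1)\Big],\\
L(v,w)(x)&=\inf_{0\leq t\leq t^*(x)}J(v,w)(x,t)\wedge Kw(x),\qquad\cL w=L(Mw,w).
\end{align*}
Fix a bounded function $g\geq0$ on $E$, and set $\cV_N^g=\cL^Ng$ and
$$C_v=\|g\|\vee\frac{C_f}\alpha,\qquad B=C_v+C_c,\qquad D=2+C_{t^*}\Big(2\alpha+2C_\lambda+\frac{[c]_2}B\Big).$$
If $0\leq w\leq C_v$, then $0\leq\cL w\leq Kw\leq C_v$. The operator $\cL$ is monotone, so the iterates of the constant $C_f/\alpha$ decrease to a limit $\cV$. Under the assumptions of \cite{dSD}, this limit is the infimum of the expected discounted cost over all admissible strategies; see \cite[Proposition 4]{CD}, recalled in \cite[Section 4]{dSD}. We use only the definition of $\cV$ as a limit.

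To compare $\cV_N^g$ with $\cV$, introduce the expected discounted number of jumps of the uncontrolled process,
$$\psi(x)=\EE_x\sum_{n\geq0}\e^{-\alpha T_n},\qquad\nu=\|\psi\|.$$
The next proof is the concavity argument of B. Hanouzet and J.-L. Joly \cite{HJ} (see also \cite{RZ}), with a subsolution suited to PDMPs.

\begin{proposition}\label{prop geom}
If $\nu<\infty$, then for all $N\geq0$,
$$\|\cV_N^g-\cV\|\leq B\Big(1-\frac{c_0}{\nu B}\Big)^N.$$
\end{proposition}
\begin{proof}
Set $\underline w=-c_0\psi/\nu$. Then $-c_0\leq\underline w\leq0$, so $M\underline w\geq0$. Since $\psi(x)=1+\EE_x[\e^{-\alpha S_1}\psi(Z_1)]$, we get
$$\cL\underline w(x)\geq\EE_x[\e^{-\alpha S_1}\underline w(Z_1)]=\underline w(x)+c_0/\nu.$$
Let $w_0$ and $w_0'$ take values in $[0,C_v]$, let $w_n$ and $w_n'$ be their iterates under $\cL$, and set $\gamma=1-c_0/(\nu B)$. We claim that $w_n'\geq w_n-\gamma^n(w_n-\underline w)$. This is clear for $n=0$. The operator $\cL$ is monotone, and it is concave as an infimum of affine maps. So the claim at rank $n$ implies
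$$w_{n+1}'\geq(1-\gamma^n)w_{n+1}+\gamma^n(\underline w+c_0/\nu)\geq w_{n+1}-\gamma^{n+1}(w_{n+1}-\underline w),$$
where we used $w_{n+1}-\underline w\leq B$. By symmetry, $\|w_N-w_N'\|\leq B\gamma^N$. Take $w_0=g$ and $w_0'=\cL^m(C_f/\alpha)$, and let $m$ tend to infinity.
\end{proof}

\begin{remark}\label{rem nu}
If $\int\EE_z[\e^{-\alpha S_1}]\,Q(x,dz)\leq\gamma_0<1$ for all $x\in\overline E$, then $\EE_x\e^{-\alpha T_n}\leq\gamma_0^{n-1}$ for $n\geq1$, and $\nu\leq1+1/(1-\gamma_0)$. This is the case as soon as $Q(x,\{t^*\geq t_0\})\geq p_0$ for all $x$ and some $t_0,p_0>0$, with $\gamma_0=1-p_0\e^{-C_\lambda t_0}(1-\e^{-\alpha t_0})$.
\end{remark}

\section{Approximation of the value function}
\label{sec approx}
Fix $x_0\in E$ and $0<\eps\leq1$. We can now state our main result.

\begin{theorem}\label{th main}
There is a universal constant $\kappa$ such that, under Assumptions~\ref{H1} and~\ref{H2}, the following holds.
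\begin{enumerate}
\item For every $N\geq1$, there is a procedure of cost at most $(NuD/\eps)^\kappa$ whose output $\widehat v$ satisfies
$$\|\widehat v-\cV_N^g(x_0)\|_2\leq B\eps.$$
\item If $\nu<\infty$, there is a procedure of cost at most $\big(\nu BuD/(c_0\eps)\big)^\kappa$ whose output satisfies
$$\|\widehat v-\cV(x_0)\|_2\leq B\eps.$$
\end{enumerate}
\end{theorem}

When $N$ is regarded as a constant, the exponent can be brought down to $2$.

\begin{theorem}\label{th fixed}
Under Assumptions~\ref{H1} and~\ref{H2}, the bound $\|\widehat v-\cV_N^g(x_0)\|_2\leq B\eps$ can also be achieved at cost at most $C_{N,u}\,D\,\eps^{-2}\log^{2N}(2/\eps)$, where $C_{N,u}$ depends only on $N$ and $u$.
\end{theorem}

\begin{remark}
The exponent $2$ cannot be lowered. For $N=1$, $f=\lambda=0$ and $c\geq\|g\|$, the value is $\e^{-\alpha t^*(x_0)}Qg(\phi(x_0,t^*(x_0)))$. The problem thus contains the estimation of a Bernoulli mean, which requires of the order of $\eps^{-2}$ draws. Note also that our errors are random, whereas the bound of \cite{dSD} is deterministic once exact grids and weights are given. The median of $O(\log(1/\delta))$ independent outputs is within $2B\eps$ of the target with probability at least $1-\delta$.
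\end{remark}

As in \cite{dSD}, we reverse the indices and write $v_N=g$ and $v_n=\cL v_{n+1}$, so that $v_0=\cV_N^g$.

\subsection{Time discretization}
For an integer $q\geq1$, set $t_j(z)=jt^*(z)/q$ and
$$L^d(v,w)(z)=\min_{0\leq j\leq q}J(v,w)(z,t_j(z))\wedge Kw(z).$$

\begin{lemma}\label{lem time}
Let $\varphi,\varphi',w,w'$ take values in $[0,C_v]$. Then $L^d(M\varphi,w)$ takes values in $[0,C_v]$, and
$$\|L^d(M\varphi,w)-L(M\varphi',w')\|\leq\big(\|\varphi-\varphi'\|\vee\|w-w'\|\big)+BD/q.$$
\end{lemma}
\begin{proof}
The first claim follows from $Kw\leq C_v$. The events $\{S_1<t\}$ and $\{S_1\geq t\}$ are disjoint. Hence replacing $(\varphi',w')$ by $(\varphi,w)$ changes $J$ and $K$ by at most $\|\varphi-\varphi'\|\vee\|w-w'\|$. Next,
\begin{equation}\label{Jint}
J(M\varphi,w)(z,t)=\int_0^t\e^{-\alpha s-\Lambda(z,s)}(f+\lambda Qw)(\phi(z,s))\,ds+\e^{-\alpha t-\Lambda(z,t)}M\varphi(\phi(z,t)).
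\end{equation}
This function of $t$ is Lipschitz on $[0,t^*(z)]$, with constant $C_f+C_\lambda C_v+(\alpha+C_\lambda)B+[c]_2\leq BD/C_{t^*}$. The mesh of the grid is at most $C_{t^*}/q$, and the result follows.
\end{proof}

\subsection{The associated stopping model}
Let $0\leq k<N$. Suppose that we are given functions $\widetilde v_{k+1},\ldots,\widetilde v_N$ from $\UU$ to $[0,C_v]$. Define
\begin{equation}\label{defW}
W_N=g,\qquad W_n=L^d(M\widetilde v_{n+1},W_{n+1})\quad(k\leq n<N).
\end{equation}

\begin{lemma}\label{lem model}
There is a model of horizon $N(q+1)$, size $1$ and cost at most $Cu$ on $\{k,\ldots,N-1\}\times E\times\{0,\ldots,q\}$ such that $\|V\|\leq1$ and $V(n,z,0)=-W_n(z)/B$.
\end{lemma}
\begin{proof}
We describe the model in terms of payments; the rewards are the payments multiplied by $-1/B$. At state $(n,z,j)$, write $z_j=\phi(z,t_j(z))$ and $\Delta=t^*(z)/q$. The stopping payment is $M\widetilde v_{n+1}(z_j)$. The transition is as follows.

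If $j=q$, move to $(n+1,Z,0)$, where $Z$ has law $Q(z_q,\cdot)$. If $j<q$, draw $S$ with the law of $S_1$ under $\PP_{z_j}$, and an independent exponential variable $\mathcal E$ of rate $\alpha$.
\begin{itemize}
\item If $\mathcal E<S\wedge\Delta$, pay $f(\phi(z_j,\mathcal E))/\alpha$ and move to $\dagger$.
\item Otherwise, if $S<\Delta$, move to $(n+1,Z,0)$, where $Z$ has law $Q(\phi(z_j,S),\cdot)$.
\item Otherwise, move to $(n,z,j+1)$.
\end{itemize}
A move to $(N,Z,0)$ is replaced by the payment of $g(Z)$ and a move to $\dagger$.

The lifetime is at most $N(q+1)$ and all payments lie in $[0,B]$. Since one may stop at once, $W=-BV$ also lies in $[0,B]$. Write $w=W(n+1,\cdot,0)$, with $w=g$ if $n+1=N$. Equation (\ref{bellman}) reads $W(n,z,q)=M\widetilde v_{n+1}(z_q)\wedge Qw(z_q)$ and, for $j<q$,
\begin{align*}
W(n,z,j)=M\widetilde v_{n+1}(z_j)\wedge\Big\{&\int_0^\Delta\e^{-\alpha s-\Lambda(z_j,s)}(f+\lambda Qw)(\phi(z_j,s))\,ds\\
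&+\e^{-\alpha\Delta-\Lambda(z_j,\Delta)}W(n,z,j+1)\Big\}.
\end{align*}
Substitute these equations into one another and use the flow property. Stopping at step $j$ produces the expression (\ref{Jint}) at $t=t_j(z)$, and the remaining term is $Kw(z)$. Thus $W(n,\cdot,0)=L^d(M\widetilde v_{n+1},w)$, which is the recursion (\ref{defW}).
\end{proof}

\subsection{Step by step description and proof of Theorem~\ref{th main}}
Set $q=\lceil2ND/\eps\rceil$ and $\delta=\eps/(2N\sqrt u)$. The algorithm is the following.
\begin{enumerate}
\item Set $\widetilde v_N=g$ on $\UU$.
\item For $k=N-1,\ldots,1$ and each $y\in\UU$, estimate $W_k(y)$ by applying Theorem~\ref{th stop} with accuracy $\delta$ to the model of Lemma~\ref{lem model}. Store the projection of the estimate on $[0,C_v]$ as $\widetilde v_k(y)$.
\item Estimate $W_0(x_0)$ in the same way, and return the result $\widehat v$.
\end{enumerate}
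Let $\delta_n=\max_{y\in\UU}|\widetilde v_n(y)-W_n(y)|$, so that $\delta_N=0$. Given $\widetilde v_{n+1},\ldots,\widetilde v_N$, each of the $u$ errors has $L_2$ norm at most $B\delta$. Hence $\|\delta_n\|_2\leq\sqrt u\,B\delta$, and likewise $\|\widehat v-W_0(x_0)\|_2\leq B\delta$. For every outcome, Lemma~\ref{lem time} gives
$$\|W_n-v_n\|\leq\|W_{n+1}-v_{n+1}\|+\delta_{n+1}+BD/q.$$
Summing over $n$ and then taking $L_2$ norms, we obtain
$$\|\widehat v-v_0(x_0)\|_2\leq N\sqrt u\,B\delta+NBD/q\leq B\eps.$$
Theorem~\ref{th stop} is used at most $Nu$ times, so the cost is at most $CNu^2\big(2N(q+1)/\delta\big)^{\kappa_0}$. Since $D\geq2$, this is bounded by a universal power of $NuD/\eps$, which proves the first statement.

For the second one, apply the first with accuracy $\eps/2$ and $N=\lceil(\nu B/c_0)\log(2/\eps)\rceil$. Proposition~\ref{prop geom} gives $\|\cV_N^g-\cV\|\leq B\eps/2$. It remains to enlarge $\kappa$.\hfill$\Box$

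\subsection{Fixed horizon: proof of Theorem~\ref{th fixed}}
Let $w:E\to[0,C_v]$. We say that $w$ has \emph{type} $(\Gamma,b)$ if there are procedures $\widehat w_l$, $l\geq0$, with values in $[0,C_v]$ and $\widehat w_0=0$, such that $\widehat w_l$ has cost at most $\Gamma4^l(l+1)^b$ and $\|\widehat w_l(x)-w(x)\|_2\leq B2^{-l}$ for all $x$. The function $g$ has type $(CD,0)$. The theorem follows from $N$ applications of the next lemma.

\begin{lemma}
If $w$ has type $(\Gamma,b)$ with $\Gamma\geq D$, then $\cL w$ has type $(C_{u,b}\Gamma,b+2)$, where $C_{u,b}\geq1$ depends only on $u$ and $b$.
\end{lemma}
\begin{proof}
Fix $x\in E$ and $k\geq1$, and take $q=\lceil D2^k\rceil$. Let $\mathcal E$ be an independent exponential variable of rate $\alpha$. Then
\begin{align*}
J(Mw,w)(x,t)={}&\EE_x\big[\alpha^{-1}f(\phi(x,\mathcal E))\1_{\{\mathcal E<S_1\}}\1_{\{\mathcal E<t\}}\big]+\EE_x\big[\e^{-\alpha S_1}w(Z_1)\1_{\{S_1<t\}}\big]\\
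&+\e^{-\alpha t}Mw(\phi(x,t))\big(1-\PP_x(S_1<t)\big),
\end{align*}
and $Kw(x)$ is the sum of the first two terms at $t=\infty$. We estimate each term for all $t\in\{t_0(x),\ldots,t_q(x),\infty\}$ from the same samples. By \emph{error} we mean the $L_2$ norm of the maximal deviation over these $t$.

Replace the first expectation and the probability by empirical means over $4^k$ samples. By Lemma~\ref{lem max}, each replacement contributes an error of at most $4B2^{-k}$. Replace $Mw$ by $M\widehat w_k$, using one call at each point of $\UU$. This contributes at most $\sqrt u\,B2^{-k}$.

In the second expectation, replace $w(Z_1)$ by $\sum_{l=1}^k(\widehat w_l-\widehat w_{l-1})(Z_1)$, which creates a bias of at most $B2^{-k}$. The term of index $l$ has $L_2$ norm at most $3B2^{-l}$, and we estimate its contribution from $k4^{k-l}$ independent samples. Lemma~\ref{lem max}, applied to all these samples together, bounds the error by
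$$4\Big(\sum_{l=1}^k\frac{9B^24^{-l}}{k4^{k-l}}\Big)^{1/2}=12B2^{-k}.$$

Take the minimum of the $q+2$ estimates and project it on $[0,C_v]$. By Lemma~\ref{lem time}, the result is within $(22+\sqrt u)B2^{-k}$ of $\cL w(x)$ in $L_2$. All the empirical sums are obtained by placing each sample in its grid cell and taking cumulative sums. The cost is therefore at most $Cu\big(q+\Gamma4^k(k+1)^{b+2}\big)$. Shifting the index $k$ by $\lceil\log_2(22+\sqrt u)\rceil$ gives the result.
\end{proof}

\section{Example}
\label{sec ex}
We evaluate the constants for the example of \cite[Section 6]{dSD}. There $E=[0,1)$, $\phi(x,t)=x+t$, $\lambda(x)=3x$, and $Q(x,\cdot)$ is uniform on $[0,1/2]$. The costs are $f(x)=1-x$ and $c=0.08$, and $\alpha=2$. With $g=1/2$, we find $B=0.58$ and $D=12$.

After a jump, the next inter-jump time is stochastically larger than the minimum of $1/2$ and an exponential variable of rate $3$. Remark~\ref{rem nu} applies with $\gamma_0=\frac35+\frac25\e^{-5/2}<\frac23$, so $\nu\leq4$. Proposition~\ref{prop geom} then gives
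$$\|\cV_N^g-\cV\|\leq0.58\,(28/29)^N.$$
If each stopping problem is solved with accuracy $\delta$, the proof of Theorem~\ref{th main} yields
$$\|\widehat v-\cV(x_0)\|_2\leq0.58\Big((28/29)^N+\frac{12N}q+N\sqrt u\,\delta\Big).$$
The truncation error decreases geometrically in $N$, and the other two errors increase only linearly.

\appendix
\section{Two standard estimates}
The first estimate is the nested simulation of \cite{BG,KMN}. We use it only for a universal horizon, so its cost does not need to be made explicit.

\begin{lemma}\label{lem nested}
The value of a model of horizon $H$ and size $b$ can be estimated at any point with $L_2$ error $\delta$, using a number of calls and operations that depends only on $H$ and $b/\delta$.
\end{lemma}
\begin{proof}
Set $V^{(0)}=0$ and $V^{(t+1)}=a\vee(r+PV^{(t)})$. Then $\|V^{(t)}\|\leq tb$ and $\|V\|\leq(H+1)b$. By Markov's inequality, $|V-V^{(t)}|\leq P^t|V|\leq H(H+1)b/t$. Define $\widehat V^{(0)}=0$ and, from $m$ independent calls $(A^i,R^i,Y^i)$ at $x$,
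$$\widehat V^{(t+1)}(x)=\Big(\frac1m\sum_{i=1}^mA^i\Big)\vee\Big(\frac1m\sum_{i=1}^m\big(R^i+\widehat V^{(t)}(Y^i)\big)\Big).$$
The errors $\eps_t=\sup_x\|\widehat V^{(t)}(x)-V^{(t)}(x)\|_2$ satisfy $\eps_0=0$ and $\eps_{t+1}\leq\eps_t+(t+2)b/\sqrt m$. It suffices to choose $t$, and then $m$, large enough in terms of $H$ and $b/\delta$.
\end{proof}

\begin{lemma}\label{lem max}
Let $(\eta_i,s_i)$ be finitely many independent pairs of real random variables with $\eta_i\in L_2$, and let $t$ range over a finite subset of $[0,\infty]$. Then
$$\Big\|\max_t\Big|\sum_i\big(\eta_i\1_{\{s_i<t\}}-\EE[\eta_i\1_{\{s_i<t\}}]\big)\Big|\Big\|_2\leq4\Big(\sum_i\EE\eta_i^2\Big)^{1/2}.$$
\end{lemma}
\begin{proof}
By symmetrization, the left-hand side is at most $2\|\max_t|\sum_i\epsilon_i\eta_i\1_{\{s_i<t\}}|\|_2$, where the $\epsilon_i$ are independent uniform signs. Condition on the pairs and order them by increasing $s_i$. The sums become partial sums of a martingale, and Doob's inequality gives the second factor $2$.
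\end{proof}

\end{document}
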